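\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{$p$-adic estimates for symmetric powers of Kloosterman sums \\
(a short proof by an excellent lifting)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haessig proved that the Newton polygons of the finite and infinite symmetric power $L$-functions of the Kloosterman family have a uniform quadratic lower bound. We give a short proof which does not use the cohomology of any symmetric power. A single contraction argument produces an excellent lifting of Frobenius, in the sense of Dwork, with integral coefficients. The infinite symmetric power $L$-function is then the Fredholm determinant of a matrix whose $i$-th row is visibly divisible by $p^{2i}$. This gives the bound in its stronger form $m(m-1)$, for every odd prime.
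\end{abstract}

\tableofcontents

\section{Introduction}

Let $p$ be an odd prime, $q = p^a$, and $\psi$ a non-trivial additive character of $\F_q$ with values in $\Cp$, where $|p| = 1/p$. For $\bar t \in \overline{\F}_q^*$ of degree $\deg(\bar t)$ over $\F_q$, put $q_{\bar t} := q^{\deg(\bar t)}$ and
\[
Kl_{\bar t, m} := \sum_{\bar x \in \F_{q_{\bar t}^m}^*} \psi \circ \Tr_{\F_{q_{\bar t}^m}/\F_q}\Big(\bar x + \frac{\bar t}{\bar x}\Big) \qquad (m \geq 1).
\]
Classically, $Kl_{\bar t, m} = -\pi_0(\bar t)^m - \pi_1(\bar t)^m$, where $\pi_0(\bar t)\pi_1(\bar t) = q_{\bar t}$ and $|\pi_0(\bar t) - 1| < 1$. The \emph{$k$-th symmetric power $L$-function} of this family is
\[
L(\Sym^k Kl, T) := \prod_{\bar t \in |\mathbb G_m/\F_q|} \ \prod_{m=0}^k \frac{1}{1 - \pi_0(\bar t)^{k-m}\pi_1(\bar t)^m T^{\deg(\bar t)}}.
\]
For every $k \geq 1$ it is a polynomial; see Robba \cite{Robba}, Fu and Wan \cite{FW}, or \cite[Section 1.2]{FSY}. Fu and Wan asked for a quadratic lower bound on its Newton polygon that does not depend on $k$. Haessig \cite[Theorem 1.1]{H} found one, namely $(1 - \frac{1}{p-1})m(m-1)$ for $p \geq 5$. We give a short proof of his theorem in the following stronger form.

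\begin{theorem}\label{T: finite}
Let $p$ be odd and $k \geq 1$. The coefficients of $L(\Sym^k Kl, T) = \sum c_m T^m$ satisfy
\begin{equation}\label{E: bound}
\ord_q c_m \geq m(m-1).
\end{equation}
\end{theorem}

The estimate (\ref{E: bound}) is not new. It was suggested in \cite{H} and proved by Fres\'an, Sabbah and Yu \cite{FSY}, who attach a motive to $\Sym^k Kl$ and compute its Hodge numbers by irregular Hodge theory. In \cite{H2}, Haessig argues that the method of \cite{H} also yields (\ref{E: bound}), including for $p = 2$, a case not treated here. Extensions to hyper-Kloosterman sums are given in \cite{HS, WY}. In each of these works the main labor is to analyze the cohomology of a symmetric power over the $t$-line. Our proof omits that step.

As in \cite{H}, we pass through the \emph{infinite symmetric power $L$-function}, defined for $\kappa \in \Z_p$ by
\[
L(\Sym^{\infty,\kappa} Kl, T) := \prod_{\bar t \in |\mathbb G_m/\F_q|} \ \prod_{m \geq 0} \frac{1}{1 - \pi_0(\bar t)^{\kappa-m}\pi_1(\bar t)^m T^{\deg(\bar t)}}.
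\]
The next result contains \cite[Theorem 1.2]{H}, and Theorem \ref{T: finite} follows from it in a few lines.

\begin{theorem}\label{T: infinite}
Let $p$ be odd and $\kappa \in \Z_p$. Then $L(\Sym^{\infty,\kappa} Kl, T) = \sum c_m T^m$ lies in $1 + T\Z_p[[T]]$, is $p$-adic entire, vanishes at $T = 1$, and satisfies (\ref{E: bound}).
\end{theorem}

The idea is to realize $\pi_1/\pi_0$ as the derivative of a map of one variable. Let $\pi^{p-1} = -p$ and $s := \pi^2 t$. We construct two units $\lambda, u \in \Z_p[[s]]$ with the following property. The non-zero periodic orbits of $\phi(t) := t^p u$ lift the Frobenius orbits in $\overline{\F}_p^*$, and along each of them the product of $\lambda$ is $\pi_0$ and the product of $d\phi/dt$ is $\pi_1/\pi_0$. A residue calculation then gives
\begin{equation}\label{E: det}
L(\Sym^{\infty,\kappa} Kl, T) = \det(1 - U_\kappa^a T),
\end{equation}
where $U_\kappa$ is the matrix with entries
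\begin{equation}\label{E: matrix}
U_\kappa(i,j) := p^{2i} \cdot \big(\text{coefficient of $s^{pi-j}$ in } \lambda^\kappa u^{-i}\big) \qquad (i, j \geq 0).
\end{equation}
Theorem \ref{T: infinite} can be read off from this matrix. The weight $\kappa$ enters only through $\lambda^\kappa$, so no value of $\kappa$ needs separate treatment.

A map such as $\phi$ is called an \emph{excellent lifting} of Frobenius. The notion is Dwork's, as is the idea of combining it with a trace formula, which he did for the Legendre family in \cite{DHecke}. There the analogue of $U_\kappa$ is Atkin's operator, for which Wan \cite{Wan98} proved a uniform quadratic bound. Dwork also showed that the Kloosterman family has an excellent lifting \cite{DBessel}, and Sperber that the hyper-Kloosterman families do not \cite{Sperber}; for this history we follow the introduction of \cite{Wan99}. Our contribution is a direct construction which keeps $\lambda$ and $u$ inside $\Z_p[[s]]$ (Lemma \ref{L: normal form}), and the observation that this integrality gives (\ref{E: bound}) at once.

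Besides the classical description of $\pi_0$ and $\pi_1$ above, we quote three things: the integrality of the Artin--Hasse exponential, Serre's theory of traces and determinants of completely continuous operators \cite{Serre}, and, for Theorem \ref{T: finite} only, the fact that $L(\Sym^k Kl, T)$ is a polynomial.

\section{Bessel cohomology of a fiber}\label{S: fiber}

We need Dwork's two-dimensional cohomology space \cite{DBessel} only for one value of $t$ at a time, and we need no estimates for its Frobenius matrix. The arguments of this section are standard. We include them because our splitting function differs slightly from the usual ones.

\medskip\noindent{\bf Splitting function.} Let $\ell(z) := \sum_{j \geq 0} z^{p^j}/p^j$, and let $E(z) := \exp \ell(z) \in \Z_p[[z]]$ be the Artin--Hasse exponential. Since $p$ is odd, $\ell$ is odd and $E(-z) = E(z)^{-1}$. Define
\[
\theta(z) = \sum_{i \geq 0} \theta_i z^i := \exp \frac{\ell(pz) + \ell(z^p)}{p} = E(z) \exp\Big(\sum_{j \geq 1} p^{p^j - j - 1} z^{p^j}\Big).
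\]
The last expression shows that $\theta(z) \in 1 + z + z^2\Z_p[[z]]$. Put $f(x) := \ell(p\pi x)/p$. As $\pi^p = -p\pi$, we have the identities of power series
\begin{equation}\label{E: theta}
\theta(\pi x) = e^{f(x) - f(x^p)}, \qquad \theta(\pi x)^p = E(p\pi x)/E(p\pi x^p).
\end{equation}
If $\hat z$ is the Teichm\"uller lift of $\bar z \in \F_{p^n}$, then $\prod_{i<n} \theta(\pi \hat z^{p^i})$ is a $p$-th root of unity by (\ref{E: theta}), and it is congruent to $1 + \pi \Tr_{\F_{p^n}/\F_p}(\bar z)$ modulo $\pi^2$. Distinct $p$-th roots of unity are distinct modulo $\pi^2$. Hence $\zeta := \theta(\pi)$ is a primitive one, and
\begin{equation}\label{E: splitting}
\prod_{i=0}^{n-1} \theta(\pi \hat z^{p^i}) = \zeta^{\Tr_{\F_{p^n}/\F_p}(\bar z)}.
\end{equation}
Replacing $\psi(z)$ by $\psi(cz)$, with $c \in \F_q^*$, only permutes the Euler factors of our $L$-functions, through $\bar t \mapsto c^2\bar t$. So we may assume $\psi = \zeta^{\Tr_{\F_q/\F_p}}$. For $\bar t \in \F_{p^n}^*$, we write $\pi_{0,n}(\bar t)$ and $\pi_{1,n}(\bar t)$ for the unit and non-unit roots of the Kloosterman sum at $\bar t$ with base field $\F_{p^n}$. Thus $\pi_{i,nr} = \pi_{i,n}^r$.

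\medskip\noindent{\bf Cohomology.} Fix $\rho := p^{2/3}$, so that $|\pi|^{-1} < \rho < p$. Let $K$ be the Banach algebra of Laurent series $\sum_{i \in \Z} b_i x^i$ over $\Cp$ which converge on $\rho^{-1} \leq |x| \leq \rho$, with norm $\max |b_i|\rho^{|i|}$. It is an integral domain. The group
\[
G := \{\xi \in K : \|\xi - 1\| < |\pi|\}
\]
is torsion-free, because the logarithm is injective on it. Comparing the series term by term, and using $|\pi^{p^j-1}/p^j| \leq 1$, we get
\begin{equation}\label{E: lipschitz}
\|f(y_1) - f(y_2)\| \leq |\pi| \cdot \|y_1 - y_2\| \qquad \text{if } \|y_1\|, \|y_2\| \leq \rho.
\end{equation}
If moreover $\|y_1 - y_2\| \leq |p|\rho$, then $e^{f(y_1) - f(y_2)}$ converges and lies in $G$. This will justify the exponentials written below.

For $t \in \Cp$ with $|t| = 1$, define
\[
f_t(x) := f(x) + f(t/x), \qquad \delta := x\frac{d}{dx}, \qquad D_t := \delta + \delta(f_t), \qquad H_t := K/D_t K.
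\]

\begin{lemma}\label{L: basis}
The map $(b_0, b_1, \xi) \mapsto b_0 + b_1 \frac{\partial f_t}{\partial t} + D_t \xi$ is an isomorphism of Banach spaces $\Cp^2 \oplus K \to K$. In particular, $\{1, \partial f_t/\partial t\}$ is a basis of $H_t$.
\end{lemma}

\begin{proof}
Put $y := t/x$ and give the source the norm $\max(|b_0|, \rho|b_1|, \rho\|\xi\|)$. Consider first the map $(b_0, b_1, \xi) \mapsto b_0 + b_1 y + (x - y)\xi$. Evaluation at $x = \pm\sqrt t$ shows that it is injective. For $n \geq 1$, dividing $x^n$ or $y^n$ by $x - y$ leaves the remainder $t^{n/2}$ or $t^{(n-1)/2}y$, according to the parity of $n$, and the quotient is a form of degree $n-1$ in $x, y$ with integer coefficients. So this map is bijective, and its inverse has norm at most $1$.

Now let $g(x) := x f'(x)/\pi = x\sum_{j \geq 0} (p\pi x)^{p^j - 1}$. After rescaling $b_1$ and $\xi$, the map in the lemma sends $(b_0, b_1, \xi)$ to
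\[
b_0 + b_1 g(y) + (g(x) - g(y))\xi + \pi^{-1}\delta\xi.
\]
Each of $\|g(x) - x\|$, $\|g(y) - y\|$ and $\|\pi^{-1}\delta\|$ is less than $\rho$. So this map differs from the first by an operator of norm less than $1$, and is invertible too.
\end{proof}

One should think of $\xi \in K$ as the differential $\xi e^{f_t}dx/x$. The next lemma says that a small change of variable $x \mapsto xh$ does not alter the class of $e^{f_t}dx/x$.

\begin{lemma}\label{L: change}
If $h \in K$ and $\|h - 1\| \leq |p|$, then
\[
\Big(1 + \frac{\delta h}{h}\Big) e^{f_t(xh) - f_t(x)} \equiv 1 \mod D_t K.
\]
\end{lemma}

\begin{proof}
The power series $M(z) := e^{f_t(xe^z) - f_t(x)} \in K[[z]]$ converges for $|z| \leq |p|$. It satisfies $M(0) = 1$ and $dM/dz = D_t M$, so $M(z) = \sum_{n \geq 0} z^n D_t^n(1)/n!$. Put $b := \log h$, which has norm at most $|p|$, and
\[
\xi := \sum_{n \geq 1} \frac{b^n}{n!} D_t^{n-1}(1).
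\]
Since $\|D_t\| \leq |\pi|\rho$ and $|n!| \geq |\pi|^n$, the $n$-th term has norm at most $(|p|\rho)^n$, so $\xi \in K$. The Leibniz rule gives $D_t\xi = (1 + \delta b)M(b) - 1$.
\end{proof}

\medskip\noindent{\bf Frobenius.} Let $\psi_x: \sum b_i x^i \mapsto \sum b_{pi}x^i$, and define
\[
\alpha_t := \psi_x \circ \theta(\pi x)\theta(\pi t/x).
\]
This is a completely continuous endomorphism of $K$, since it factors through restriction to the annulus $\rho^{-1/p} \leq |x| \leq \rho^{1/p}$, on which $\theta(\pi x)\theta(\pi t/x)$ converges. Let $|t| = 1$ and $|t_1 - t| \leq |p|$. From (\ref{E: theta}) and the rules $\psi_x\delta = p\delta\psi_x$ and $\psi_x \circ \xi(x^p) = \xi(x) \circ \psi_x$, we obtain
\begin{align}
\alpha_t \circ D_t &= pD_{t^p} \circ \alpha_t, \label{E: alpha D}\\
D_t \circ e^{f_{t_1} - f_t} &= e^{f_{t_1} - f_t} \circ D_{t_1}, \label{E: move D}\\
\alpha_t \circ e^{f_{t_1} - f_t} &= e^{f_{t_1^p} - f_{t^p}} \circ \alpha_{t_1}. \label{E: move alpha}
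\end{align}
By (\ref{E: alpha D}), $\alpha_t$ induces a map $H_t \to H_{t^p}$.

\begin{lemma}\label{L: eigenvalues}
Let $\hat t$ be the Teichm\"uller lift of $\bar t \in \F_{p^n}^*$. The eigenvalues of $\alpha_{\hat t,n} := \alpha_{\hat t^{p^{n-1}}} \circ \cdots \circ \alpha_{\hat t^p} \circ \alpha_{\hat t}$ on $H_{\hat t}$ are $\pi_{0,n}(\bar t)$ and $\pi_{1,n}(\bar t)$.
\end{lemma}

\begin{proof}
We have $\alpha_{\hat t,n} = \psi_x^n \circ F$, where $F(x) := \prod_{i<n} \theta(\pi x^{p^i})\theta(\pi(\hat t/x)^{p^i})$. Summing the diagonal entries in the basis $\{x^i\}$, and then using (\ref{E: splitting}), gives Dwork's trace formula
\[
(p^n - 1)\Tr(\alpha_{\hat t,n} \mid K) = \sum_{x^{p^n - 1} = 1} F(x) = -\pi_{0,n}(\bar t) - \pi_{1,n}(\bar t).
\]
By Lemma \ref{L: basis} and (\ref{E: alpha D}), the trace on $D_{\hat t}K$ is $p^n$ times the trace on $K$. So the trace on $H_{\hat t}$ is $\pi_{0,n} + \pi_{1,n}$. Replacing $n$ by $2n$ shows that the trace of the square is $\pi_{0,n}^2 + \pi_{1,n}^2$. As $\dim H_{\hat t} = 2$, this determines the eigenvalues.
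\end{proof}

\section{The excellent lifting}\label{S: lifting}

Let $s := \pi^2 t$ and $\Lambda := \Z_p[[s]]$. We regard elements of $\Lambda$ as functions of $t$ on the disc $|t| < |\pi|^{-2}$. Our aim is to show that Frobenius carries the differential $e^{f_t}dx/x$ to a multiple of another member of the same family, up to a change of variable.

\subsection{Construction}

Let $B := \Lambda[[X,Y]]/(XY - s^p)$. Its elements are uniquely of the form $b_0 + \sum_{n \geq 1}(b_n X^n + b_{-n}Y^n)$ with all $b_n \in \Lambda$. Put $\ep := |\pi|$, so that
\[
|p| = \ep^{p-1} \leq \ep^2.
\]
For $c \in \Z_p$, give $cs^jX^n$ and $cs^jY^n$ the norm $|c|\,\ep^{n + 2j/p}$, and give a series the largest norm of its terms. This norm is submultiplicative and bounded by $1$, and $B$ is complete for it. Let $\xi \mapsto \xi^*$ be the involution exchanging $X$ and $Y$, and let $\delta := X\frac{\partial}{\partial X} - Y\frac{\partial}{\partial Y}$ on $B$.

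For each $t$ with $|t| = 1$ there is a \emph{specialization} homomorphism
\[
B \to K, \qquad s \mapsto \pi^2 t, \quad X \mapsto p\pi x, \quad Y \mapsto p\pi t^p/x.
\]
It commutes with $\delta$ and does not increase norms. The images of $s$, $X$ and $Y$ have norm less than $|\pi|$. Expanding $\theta(\pi x)\theta(\pi t/x)$ and using $\pi^p = -p\pi$, we see that $\alpha_t(1)$ is the specialization of
\[
A := A_0 + \sum_{n \geq 1} A_n(X^n + Y^n), \qquad A_n := (-1)^n \sum_{j \geq 0} \theta_j\theta_{j+pn}s^j \in \Lambda.
\]
Note that $A^* = A$ and $A_0 \in 1 + s\Lambda$. In particular $\alpha_t(1) \in G$.

Formally, $e^{f_{t^p}}$ is the $p$-th root of $E(X)E(Y)$. So, once it is raised to the $p$-th power, the identity we are looking for involves only integral series. It reads as follows.

\begin{lemma}\label{L: normal form}
There exist $\lambda \in 1 + s\Lambda$ and $h \in B$ such that $\|h - 1\| \leq |p|$, $hh^* \in \Lambda$, and
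\begin{equation}\label{E: normal form}
A^p\, E(X)E(Y) = \lambda^p\Big(1 + \frac{\delta h}{h}\Big)^p E(Xh)E(Yh^*).
\end{equation}
\end{lemma}

The proof, by the contraction principle, is in Section \ref{SS: normal form}. Define
\[
u := hh^* \in \Lambda^\times, \qquad \phi(t) := t^p u(t).
\]
Let $\phi_n$ be the $n$-th iterate of $\phi$, and put $\lambda_n := \prod_{i=0}^{n-1} \lambda \circ \phi_i$.

\subsection{Periodic points}

\begin{theorem}\label{T: periodic}
The non-zero roots of $\phi_n(t) = t$ in the disc $|t| \leq 1$ are simple, and reduction maps them bijectively onto $\F_{p^n}^*$. If the root $\tau$ reduces to $\bar t$, then
\[
\lambda_n(\tau) = \pi_{0,n}(\bar t) \qquad \text{and} \qquad \phi_n'(\tau) = \pi_{1,n}(\bar t)/\pi_{0,n}(\bar t).
\]
\end{theorem}

\begin{proof}
Since $\|u - 1\| \leq |p|$, we have $\phi(t) \equiv t^p$ and $\phi_n(t) \equiv t^{p^n}$ modulo $p$, as power series in $t$. Hensel's lemma gives the first assertion. It also gives $|\tau - \hat t| \leq |p|$, where $\hat t$ is the Teichm\"uller lift of $\bar t$.

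Let $|t - \hat t| \leq |p|$, so that also $|\phi(t) - \hat t^p| \leq |p|$. Specialize (\ref{E: normal form}) at $t$, still writing $h$ for the image of $h$. Then $Yh^* = Yu/h$ becomes $p\pi\phi(t)/(xh)$. As $E(p\pi y) = e^{pf(y)}$ for $\|y\| \leq \rho$, we find that the two sides of
\begin{equation}\label{E: exact}
\alpha_t(1) = \lambda(t)\Big(1 + \frac{\delta h}{h}\Big)e^{f_{\phi(t)}(xh) - f_{t^p}(x)}
\end{equation}
have the same $p$-th power. Both lie in the torsion-free group $G$, so (\ref{E: exact}) holds. Together with (\ref{E: move alpha}), it gives
\begin{equation}\label{E: before reduction}
\alpha_{\hat t}\big(e^{f_t - f_{\hat t}}\big) = \lambda(t)\, e^{f_{\phi(t)} - f_{\hat t^p}} \cdot \Big(1 + \frac{\delta h}{h}\Big)e^{f_{\phi(t)}(xh) - f_{\phi(t)}(x)}.
\end{equation}

For any Teichm\"uller unit $\hat t$ and $|t - \hat t| \leq |p|$, let $v(t)$ be the class of $e^{f_t - f_{\hat t}}$ in $H_{\hat t}$. It depends analytically on $t$. By (\ref{E: move D}), multiplication by $e^{f_t - f_{\hat t}}$ is an isomorphism $H_t \to H_{\hat t}$. It sends the basis of Lemma \ref{L: basis} to $\{v(t), v'(t)\}$, which is therefore a basis of $H_{\hat t}$.

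By Lemma \ref{L: change} and (\ref{E: move D}), equation (\ref{E: before reduction}) reduces in $H_{\hat t^p}$ to $\alpha_{\hat t}v(t) = \lambda(t)v(\phi(t))$. Iterating,
\[
\alpha_{\hat t,n}v(t) = \lambda_n(t)v(\phi_n(t)).
\]
Evaluate this identity and its derivative at the fixed point $\tau$:
\[
\alpha_{\hat t,n}v(\tau) = \lambda_n(\tau)v(\tau), \qquad
\alpha_{\hat t,n}v'(\tau) = \lambda_n'(\tau)v(\tau) + \lambda_n(\tau)\phi_n'(\tau)v'(\tau).
\]
So the eigenvalues of $\alpha_{\hat t,n}$ on $H_{\hat t}$ are $\lambda_n(\tau)$ and $\lambda_n(\tau)\phi_n'(\tau)$. The first is a unit, and Lemma \ref{L: eigenvalues} finishes the proof.
\end{proof}

\section{$p$-adic estimates}\label{S: estimates}

Let $\kappa \in \Z_p$. Since $\lambda \in 1 + s\Lambda$, also $\lambda^\kappa \in 1 + s\Lambda$. The substitution $\xi \mapsto \lambda^\kappa \cdot (\xi \circ \phi)$ acts on formal Laurent series in $t$ and preserves $t\Cp[[t]]$. So it acts on $\Cp((t))/t\Cp[[t]]$, which has the basis $\{s^{-i}\}_{i \geq 0}$. Because $\pi^2\phi = p^{-2}s^pu$, the action is
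\[
s^{-i} \longmapsto p^{2i}s^{-pi}\lambda^\kappa u^{-i} \equiv \sum_{j=0}^{pi} U_\kappa(i,j)s^{-j},
\]
with $U_\kappa$ the matrix (\ref{E: matrix}). The $i$-th row of $U_\kappa$ has finitely many non-zero entries, and they lie in $p^{2i}\Z_p$. Hence $U_\kappa$ is a completely continuous operator on the Banach space of column vectors tending to zero.

\begin{lemma}\label{L: trace}
With $\tau$ running over the non-zero fixed points of $\phi_n$ in $|t| \leq 1$,
\[
\Tr(U_\kappa^n) = -\sum_\tau \frac{\lambda_n(\tau)^\kappa}{1 - \phi_n'(\tau)}.
\]
\end{lemma}

This is a one-variable form of Monsky's trace formula \cite{Monsky}. We give a direct proof in Section \ref{SS: trace}.

\begin{proof}[Proof of Theorem \ref{T: infinite}]
Take the logarithm of the Euler product and sum the geometric series in $m$. By Theorem \ref{T: periodic} and Lemma \ref{L: trace},
\begin{align*}
\log L(\Sym^{\infty,\kappa} Kl, T)
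&= \sum_{r \geq 1} \frac{T^r}{r} \sum_{\bar t \in \F_{q^r}^*} \frac{\pi_{0,ar}(\bar t)^\kappa}{1 - \pi_{1,ar}(\bar t)/\pi_{0,ar}(\bar t)} \\
&= -\sum_{r \geq 1} \frac{T^r}{r}\Tr(U_\kappa^{ar}) = \log\det(1 - U_\kappa^a T).
\end{align*}
This proves (\ref{E: det}). Thus $(-1)^m c_m$ is the sum of the principal $m \times m$ minors of $U_\kappa^a$.

An $m \times m$ minor of $U_\kappa$ involves $m$ distinct rows, so it is divisible by $p^{2(0 + 1 + \cdots + (m-1))} = p^{m(m-1)}$. By the Cauchy--Binet formula, every $m \times m$ minor of $U_\kappa^a$ is divisible by $q^{m(m-1)}$. Hence $c_m \in q^{m(m-1)}\Z_p$, and in particular the $L$-function is entire. Finally, row $0$ of $U_\kappa$ is $(1, 0, 0, \ldots)$. So row $0$ of $1 - U_\kappa^a$ vanishes, and $T = 1$ is a root.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: finite}]
We argue as in \cite{H}. For $j \geq 0$ we have $\pi_0^{-1-j}\pi_1^{k+1+j} = q_{\bar t}^{k+1}\pi_0^{-k-2-j}\pi_1^j$. Separating the Euler factors with $m > k$ therefore gives
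\[
L(\Sym^{\infty,k} Kl, T) = L(\Sym^k Kl, T) \cdot L(\Sym^{\infty,-k-2} Kl, q^{k+1}T).
\]
The last factor is entire. So the reciprocal roots of the polynomial $L(\Sym^k Kl, T)$ occur, with multiplicity, among those of $L(\Sym^{\infty,k} Kl, T)$. By Theorem \ref{T: infinite}, the Newton polygon of the latter lies on or above the convex function $m(m-1)$. Hence any product of $m$ of these reciprocal roots has $\ord_q$ at least $m(m-1)$, and $\pm c_m$ is a sum of such products.
\end{proof}

\section{Two delayed proofs}

\subsection{Proof of Lemma \ref{L: normal form}}\label{SS: normal form}

Let $B^\pm := \{\xi \in B : \xi^* = \pm\xi\}$. Our unknown is a pair $z = (\mu, \eta) \in \Lambda \times B^-$ in the ball $\|z\| := \max(\|\mu\|, \|\eta\|) \leq |p|$. Put
\[
h := (1 + \mu)\frac{1 + \eta}{1 - \eta}, \qquad
Q := \frac{E(Xh)E(Yh^*)}{E(X)E(Y)}, \qquad
w := \Big(1 + \frac{\delta h}{h}\Big)\frac{A_0}{A}.
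\]
Then $\|h - 1\| \leq |p|$ and $hh^* = (1 + \mu)^2 \in \Lambda$. Since $\delta h/h = 2\delta\eta/(1 - \eta^2)$ and $\delta B^- \subset B^+$, both $Q$ and $w$ lie in $B^+$. It suffices to find $z$ such that $Qw^p = \nu^p$ for some $\nu \in 1 + s\Lambda$, because (\ref{E: normal form}) then holds with $\lambda := A_0/\nu$.

\medskip\noindent{\bf The linear problem.} Define $\mathcal L z := \mu(X + Y) + 2\eta(X - Y)$. For $n \geq 1$, with $i := \lfloor n/2 \rfloor$ and $j := n - i$,
\[
X^n + Y^n = s^{pi}(X^{j-i} + Y^{j-i}) + (X^i - Y^i)(X^j - Y^j).
\]
The first term lies in $\Lambda$ if $n$ is even, and equals $s^{pi}(X + Y)$ if $n$ is odd. The second is $2(X - Y)$ times an antisymmetric form of degree $n - 1$ over $\Z_p$. Thus $X^n + Y^n \in \mathcal L z_n + \Lambda$ for a pair $z_n \in \Lambda \times B^-$ of norm at most $\ep^{n-1}$. Sending $b_0 + \sum b_n(X^n + Y^n)$ to $\sum b_n z_n$ defines a $\Lambda$-linear map $P: B^+ \to \Lambda \times B^-$ such that
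\begin{equation}\label{E: P}
\|P\xi\| \leq \ep^{-1}\|\xi\| \qquad \text{and} \qquad \xi - \mathcal L P\xi \in \Lambda.
\end{equation}

\medskip\noindent{\bf The contraction.} We estimate, as a function on the ball, the error
\[
\mathcal E(z) := Qw^p - 1 - \mathcal L z = (Q - 1 - \mathcal L z) + Q(w^p - 1) \in B^+.
\]
Up to terms of degree two in $\mu$ and $\eta$, we have $h = 1 + \mu + 2\eta$ and $h^* = 1 + \mu - 2\eta$. Also $E(X) = 1 + X + \cdots$. So $Q - 1 - \mathcal L z$ is a power series over $\Z_p$ in $X, Y, \mu, \eta$ with no term of total degree less than three. These four elements have norm at most $\ep$, so $Q - 1 - \mathcal L z$ is $\ep^2$-Lipschitz in $z$. It vanishes at $z = 0$.

Next, $Q$ and $w$ are $1$-Lipschitz in $z$, and $\|w - 1\| \leq \ep$. Expanding $w^p$ in powers of $w - 1$ and using $\ep^{p-1} = |p|$, we see that $w^p$ is $|p|$-Lipschitz and that $\|w^p - 1\| \leq |p|\ep$.

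Since $|p| \leq \ep^2$, it follows that $\mathcal E$ is $\ep^2$-Lipschitz and $\|\mathcal E(0)\| \leq |p|\ep$. By (\ref{E: P}), the map $z \mapsto -P\mathcal E(z)$ is $\ep$-Lipschitz and sends the ball into itself. Let $z$ be its fixed point. Then, again by (\ref{E: P}),
\[
N := Qw^p = 1 + \mathcal E(z) - \mathcal L P\mathcal E(z) \in \Lambda.
\]

\medskip\noindent{\bf The $p$-th root.} As $N$ does not involve $X$ and $Y$, we may compute it at the two points where $X = Y$. Let $\iota_\pm: B \to \Z_p[[s^{1/2}]]$ be the $\Lambda$-algebra maps given by substituting $X = Y = \pm s^{p/2}$. They kill $B^-$, so they send both $h$ and $h^*$ to $1 + \mu$. Hence
\[
\iota_\pm(Q) = \left(\frac{E(\pm(1 + \mu)s^{p/2})}{E(\pm s^{p/2})}\right)^2,
\]
and $\iota_+(Q)\iota_-(Q) = 1$ because $E(-X) = E(X)^{-1}$. The series $\iota_\pm(w)$ have constant term $1$, since $\delta\eta$ and $A - A_0$ lie in the ideal $(X, Y)$. They are exchanged by $s^{1/2} \mapsto -s^{1/2}$. So their product lies in $1 + s\Lambda$, and as $p$ is odd it equals $\nu^2$ for some $\nu \in 1 + s\Lambda$. Therefore
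\[
N^2 = \iota_+(N)\,\iota_-(N) = \nu^{2p}.
\]
Both $N = \iota_+(Q)\iota_+(w)^p$ and $\nu^p$ have constant term $1$, so $N = \nu^p$. \qed

\subsection{Proof of Lemma \ref{L: trace}}\label{SS: trace}

The matrix $U_\kappa^n$ describes the $n$-th iterate of our substitution, which is $\xi \mapsto \lambda_n^\kappa \cdot (\xi \circ \phi_n)$. Put $W(t) := \phi_n(t)/t$. The $i$-th diagonal entry of $U_\kappa^n$ is then the constant term of the Laurent series $\lambda_n^\kappa W^{-i}$.

Since $u$ is a unit of $\Lambda$, we have $|\phi(t)| = |t|^p$ for $|t| < |\pi|^{-2}$. Choose $R \in p^{\mathbb Q}$ with $1 < R^{p^n} < |\pi|^{-2}$. On the disc $|t| \leq R$, the functions $\lambda_n^\kappa$ and $W/t$ are analytic, and $|W(t)| = |t|^{p^n - 1}$. So the Laurent series above converge on the circle $|t| = R$, and there $\sum_{i \geq 0} W^{-i}$ converges uniformly to $W/(W - 1)$. Hence $\Tr(U_\kappa^n)$ is the coefficient of $t^{-1}$ in the expansion on this circle of
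\[
\Phi(t) := \frac{\lambda_n(t)^\kappa\, W(t)}{t\,(W(t) - 1)}.
\]
The poles of $\Phi$ in $|t| \leq R$ are the zeros of $W - 1$. They have absolute value $1$, so they are the fixed points $\tau$ of Theorem \ref{T: periodic}, and they are simple. As $\tau W'(\tau) = \phi_n'(\tau) - 1$, the residue at $\tau$ is
\[
r_\tau := \frac{\lambda_n(\tau)^\kappa}{\phi_n'(\tau) - 1}.
\]
The function $\Phi - \sum_\tau r_\tau/(t - \tau)$ is analytic on the disc, and $1/(t - \tau) = \sum_{j \geq 0} \tau^j t^{-j-1}$ on the circle. So the coefficient of $t^{-1}$ in $\Phi$ is $\sum_\tau r_\tau$. \qed

\end{document}
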